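\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Pitwo}{\Pi_{2}^{\mathrm{P}}}
\newcommand{\sch}{\chi_{\mathrm{s}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Computing the Strong Chromatic Number of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that strong $k$-colorability, with $k$ part of the input, is $\Pitwo$-complete, even for graphs on $3k$ vertices. Moreover, it is $\Pitwo$-hard to approximate the strong chromatic number within some constant factor greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, let $k$ be a positive integer, and add $k\lceil n/k\rceil-n$ isolated vertices to $G$. The graph $G$ is \emph{strongly $k$-colorable} if, for every partition of the enlarged vertex set into parts of size $k$, there is a proper $k$-coloring that uses all $k$ colors on each part. The least such $k$ is the \emph{strong chromatic number} $\sch(G)$, introduced by Alon~\cite{Alon88,Alon92} and Fellows~\cite{Fellows90}.

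We study the problem of deciding, given $G$ and $k$, whether $G$ is strongly $k$-colorable. It belongs to $\Pitwo=\mathrm{coNP}^{\mathrm{NP}}$, and its exact complexity is among the open problems in the compendium of Schaefer and Umans~\cite{SU}. We show that it is $\Pitwo$-complete. This holds already for partitions into three parts, whereas the case of two parts is solvable in polynomial time. The same reduction shows that approximating $\sch$ within some constant factor is $\Pitwo$-hard.

\subsection{Previous works}
The relevant literature deals with bounds in terms of the maximum degree, with variants of the definition, and with algorithmic questions.

\subsubsection{Degree bounds.}
Fellows~\cite{Fellows90} showed that strongly $k$-colorable graphs are strongly $(k+1)$-colorable, so our problem amounts to deciding whether $\sch(G)\le k$. Exact values can be difficult to obtain even for very simple graphs: the equality $\sch(C_{3m})=3$ is the cycle-plus-triangles theorem of Fleischner and Stiebitz~\cite{FS92}.

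If $G$ has maximum degree $\Delta\ge1$, then $\sch(G)\ge\Delta+1$. Alon~\cite{Alon92} proved that $\sch(G)=O(\Delta)$. Haxell improved this to $3\Delta-1$~\cite{Haxell04} and then to $(11/4+o(1))\Delta$~\cite{Haxell08}. In particular, $\sch$ can be approximated within a factor of $3$, so a constant factor is the right order for a hardness result. The bound $2\Delta$ was stated as a conjecture by Aharoni, Berger, and Ziv~\cite{ABZ07}. It was proved for $\Delta\ge n/6$, where there are at most three parts, by Axenovich and Martin~\cite{AM06} and by Johansson, Johansson, and Markstr\"om~\cite{JJM10}. Lo and Sanhueza-Matamala~\cite{LS19} proved it asymptotically when $\Delta$ is linear in $n$.

\subsubsection{Variants.}
Gutner and Tarsi~\cite{GT09} add no isolated vertices, and allow any number of parts of size at most $k$. We write $\sch^{\infty}$ for the resulting parameter. Haviv~\cite{Haviv26} recently considered the parameter $\sch^{1}$ obtained by further requiring that at most one part has size less than $k$. He showed that it is exactly the number of agents needed to guarantee a certain kind of fair allocation (SD-EF1, for every common preference order) of items with conflict graph $G$. We have $\sch^{1}\le\sch\le\sch^{\infty}$, and our inapproximability result applies to all three parameters.

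\subsubsection{Algorithms and complexity.}
For fixed $\varepsilon>0$ and $k\ge(3+\varepsilon)\Delta$, an algorithm of Harris~\cite{Harris23} finds the coloring for a given partition in polynomial time. Choosability, which has the same pattern of quantifiers as our problem, has been known to be $\Pitwo$-complete since the work of Erd\H{o}s, Rubin, and Taylor~\cite{ERT}; see also~\cite{GT09}. We know of no earlier result on second-level hardness or on inapproximability for the strong chromatic number. The main difficulty is that a partition may group vertices from anywhere in the graph, with no regard for the gadgets of a reduction.

Our proof uses two known ideas. The variable and clause gadgets are those of the classical reduction to three-dimensional matching~\cite{GJ79}, a quantified version of which was shown to be $\Pitwo$-complete by McLoughlin~\cite{McL84}. To handle arbitrary partitions we use a winding number argument akin to Sperner's lemma. Topological arguments of this type were brought to independent transversals by Aharoni and Haxell~\cite{AH00} and Meshulam~\cite{Meshulam01}.

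\subsection{Plan}
Section~\ref{sec:ph} recalls the class $\Pitwo$ and states the problem we reduce from. Section~\ref{sec:main} contains the reduction, followed by the case of two parts and some consequences.

\section{Quantified Formulas and the class $\Pitwo$}
\label{sec:ph}

A language belongs to $\Pitwo$ if membership of a word $w$ can be expressed as $\forall x\,\exists y\,R(w,x,y)$, where $x$ and $y$ range over words of length polynomial in $|w|$, and $R$ is decidable in polynomial time. The class contains both NP and coNP. Many complete problems are listed in~\cite{SU}.

The standard one is to decide the truth of a formula $\varphi=\forall X\,\exists Y\,\psi$, where $X$ and $Y$ are disjoint sets of boolean variables and $\psi$ is a conjunction of $q$ clauses with at most three literals each. For a truth assignment $\mu$ of $X$, let $u(\mu)$ be the minimum number of unsatisfied clauses over all extensions of $\mu$ to $X\cup Y$. We need the following gap version of this problem.

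\begin{lemma}[Haviv, Regev, and Ta-Shma~\cite{HRT07}]
\label{lem:hrt}
There are constants $B\ge 1$ and $\varepsilon>0$ such that, given a formula $\varphi$ as above in which every variable occurs at most $B$ times, it is $\Pitwo$-hard to distinguish between
\begin{itemize}
\item yes-instances, where $u(\mu)=0$ for every $\mu$, and
\item no-instances, where $u(\mu)\ge\varepsilon q$ for some $\mu$.
\end{itemize}
\end{lemma}

We may assume that $\varphi$ has at least one variable, and that each variable occurs in $\psi$.

\section{Proof of the Main Result}
\label{sec:main}

We first express the formula as a triangle packing problem in an auxiliary graph $F$. We then embed $F$ in a dense graph with a circular structure, and compute the strong chromatic number of its complement exactly. Throughout, \emph{disjoint} means vertex-disjoint.

\subsection{Triangles and Pentagons}

Let $\varphi$ be as in Lemma~\ref{lem:hrt}. For each variable $z$, number its occurrences $1,\dots,d_z-1$; thus $d_z\ge2$. Let $L:=\sum_z d_z$. The graph $F$ is the union of the following gadgets.
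\begin{itemize}
\item For each variable $z$, there are vertices $a_{z,j},b_{z,j},z_j,\bar z_j$ for $0\le j<d_z$. They form the \emph{positive} triangles $a_{z,j}\,z_j\,b_{z,j}$ and the \emph{negative} triangles $a_{z,j+1}\,\bar z_j\,b_{z,j}$, with indices modulo $d_z$. We call $z_j$ and $\bar z_j$ \emph{literal vertices}.
\item For the $\ell$th clause, there are vertices $a_\ell,b_\ell$. If the $j$th occurrence of $z$ lies in this clause, we add the triangle $a_\ell\,z_j\,b_\ell$ if that occurrence is unnegated, and the triangle $a_\ell\,\bar z_j\,b_\ell$ otherwise.
\item For each $z\in X$, there are vertices $w_z,a'_z,b'_z$ and the $5$-cycle $w_z\,z_0\,b'_z\,a'_z\,\bar z_0$, called the \emph{pentagon} of $z$.
\end{itemize}
The graph $F$ has no triangles besides those listed. Indeed, each of $w_z,a'_z,b'_z$ has just two neighbors, and they are nonadjacent. The rest of $F$ is tripartite, with the literal vertices as one class, and each literal vertex lies only in the one or two triangles listed for it.

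Let $s:=|V(F)|$. Since $L\le 6q$ and $|X|\le3q$, we have
\begin{equation}
\label{eq:s}
s=4L+2q+3|X|\le35q.
\end{equation}
For a truth assignment $\mu$ of $X$, define
\[
D_\mu:=\{z_0: z\in X,\ \mu(z)=\text{True}\}\cup\{\bar z_0: z\in X,\ \mu(z)=\text{False}\},
\]
and let $\nu(\mu)$ be the maximum number of disjoint triangles in $F-D_\mu$.

\begin{lemma}
\label{lem:packing}
For every truth assignment $\mu$ of $X$,
\[
L+q-u(\mu)\le\nu(\mu)\le L+q-u(\mu)/B.
\]
\end{lemma}
\begin{proof}
Consider an extension of $\mu$ satisfying $q-u(\mu)$ clauses. Take all negative triangles of the true variables and all positive triangles of the false ones. For each satisfied clause, add the triangle of one of its true literals. These $L+q-u(\mu)$ triangles are disjoint and avoid $D_\mu$.

Conversely, consider $\nu(\mu)=L+q-e$ disjoint triangles of $F-D_\mu$. At most $d_z$ of them belong to the gadget of a variable $z$, and at most one to the gadget of a clause. Call a variable or clause \emph{deficient} if this bound is not attained. At most $e$ variables and clauses are deficient in total.

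The vertices $a_{z,j},b_{z,j}$ form an even cycle. If $z$ is not deficient, its chosen triangles induce a perfect matching of this cycle, so they are all negative or all positive. Set $z$ to True in the first case and to False in the second. For $z\in X$ this agrees with $\mu$, because $D_\mu$ is avoided. Set the deficient variables in any way consistent with $\mu$. A clause that is not deficient and contains no deficient variable is now satisfied, by the literal in its chosen triangle. Hence $u(\mu)\le Be$.
\end{proof}

\subsection{Main Result}

A \emph{$k$-partition} of a set is a partition into any number of parts of size at most $k$. Once a partition of the vertices of a graph is fixed, a set of vertices is \emph{rainbow} if its elements lie in distinct parts. A \emph{strong coloring} is a proper coloring whose color classes are rainbow. Equivalently, it is a partition into rainbow cliques of the complement graph.

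\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item Deciding whether a given graph is strongly $k$-colorable, for a given $k$, is $\Pitwo$-complete. For every fixed $r\ge3$, this remains true for graphs on exactly $rk$ vertices.
\item There is a constant $\eta>0$ such that, given a graph $G$ and an integer $k$, it is $\Pitwo$-hard to distinguish between $\sch(G)\le k$ and $\sch(G)>(1+\eta)k$.
\end{enumerate}
\end{theorem}
\begin{proof}
A graph on $n\le k$ vertices is always strongly $k$-colorable. If $k<n$, then partitions and colorings of the enlarged graph have polynomial size, and the definition places the problem in $\Pitwo$.

For hardness, let $\varphi$ be as in Lemma~\ref{lem:hrt}, and let $F$ be the graph built from it above. Put
\[
\tau_0:=|X|+L+q,\qquad \tau:=|X|+\min_\mu\nu(\mu).
\]
Lemma~\ref{lem:packing} gives $1\le\tau\le\tau_0\le s$. Choose $m\in\{100s,100s+1\}$ so that $n:=15m+s$ has the same parity as $\tau_0$.

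We define a graph $H$ on $n$ vertices. Its vertex set consists of $V(F)$ and fifteen new disjoint sets $W_i$ ($i\in\Z_{15}$) of size $m$, whose union is denoted by $W$. Every vertex has a \emph{position} in $\Z_{15}$. The vertices of $W_i$ have position $i$, and those of $F$ are placed as follows:
\[
\begin{array}{c|ccccc}
\text{vertex} & w_z & a_{z,j},\,a_\ell,\,a'_z & z_j & \bar z_j & b_{z,j},\,b_\ell,\,b'_z\\ \hline
\text{position} & 0&3&6&9&12
\end{array}
\]
Distances between positions are measured along the cycle $\Z_{15}$. The edges of $H$ are given by two rules:
\begin{itemize}
\item two vertices of $F$ are adjacent in $H$ if and only if they are adjacent in $F$, and
\item two distinct vertices, at least one of which is in $W$, are adjacent in $H$ if and only if their positions are at distance at most $4$.
\end{itemize}
The reduction outputs the complement $G$ of $H$ and the integer $k_0:=(n-\tau_0)/2$. For the rest of the proof, let
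\[
k:=\left\lceil\frac{n-\tau}{2}\right\rceil,\qquad t:=n-2k.
\]
Then
\begin{equation}
\label{eq:k}
0\le t\le\tau\le s\qquad\text{and}\qquad 7.5m\le k\le7.5m+s/2.
\end{equation}
We will show that $\sch(G)=k$. Unless stated otherwise, edges, neighbors and triangles refer to $H$.

\medskip
\noindent{\bf Lower bound.}
Here a suitable truth assignment is turned into a partition with few disjoint rainbow triangles.

\begin{claim}
\label{cl:lower}
For every positive integer $k'<k$, there are three disjoint, possibly empty, sets of at most $k'$ vertices each, such that no proper $k'$-coloring of $G$ is injective on each of them.
\end{claim}
\begin{proof}
Suppose first that $k'<7m$. Choose nonempty sets $A\subseteq W_0$ and $A'\subseteq W_5\cup\dots\cup W_{10}$ with $|A|+|A'|=k'+1$. In $G$, every vertex of $A$ is adjacent to every vertex of $A'$. Thus $A$, $A'$ and the empty set are as required.

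Now suppose that $k'\ge7m$, and let $\mu$ minimize $\nu(\mu)$. Put the vertices with positions $1,\dots,4$ in $P_1$, those with positions $5,\dots,10$ in $P_2$, and those with positions $11,\dots,14$ in $P_3$. Add $W_0$ to $P_1$. Finally, put $w_z$ in $P_3$ if $\mu(z)=\text{True}$, and in $P_1$ otherwise. Each part has at most $6m+s\le k'$ vertices.

We check that every rainbow triangle meeting $W$ also meets $D_\mu$. If the positions of a triangle are pairwise at distance at most $4$, then they lie among five consecutive positions. Five consecutive positions that include $0$ contain no vertex of $P_2$, and five that exclude $0$ miss $P_1$ or $P_3$. So such a triangle is not rainbow.

Every other triangle meeting $W$ consists of an edge of $F$ with positions $p$ and $p+6$, and a vertex of $W_{p+2}\cup W_{p+3}\cup W_{p+4}$. There are five possible values of $p$.
\begin{itemize}
\item If $p=3$ or $p=6$, two vertices of the triangle lie in $P_2$.
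\item If $p=12$, the triangle misses $P_2$.
\item If $p=0$, the edge is $w_zz_0$ for some $z\in X$, and the third vertex lies in $P_1$. The triangle is rainbow only if $w_z\in P_3$, in which case $z_0\in D_\mu$.
\item If $p=9$, the edge is $\bar z_0w_z$ for some $z\in X$, and the third vertex lies in $P_3$. The triangle is rainbow only if $w_z\in P_1$, in which case $\bar z_0\in D_\mu$.
\end{itemize}
Consequently, a family of disjoint rainbow triangles has at most $|D_\mu|+\nu(\mu)=\tau$ members. It follows that $k'$ disjoint rainbow cliques cover at most $2k'+\tau<n$ vertices.
\end{proof}

For $k'<k$ we have $\lceil n/k'\rceil\ge3$, so these three sets can be placed in distinct parts of a partition of the enlarged vertex set into parts of size $k'$. Therefore $\sch(G)\ge k$.

\medskip
\noindent{\bf Upper bound.}
We show that \emph{every $k$-partition of $V(G)$ admits a strong coloring with $k$ colors}. The color classes will be $t$ rainbow triangles and $k-t$ rainbow edges.

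Fix a $k$-partition. A strong coloring for a coarser partition is also one for the original partition. By merging parts, we may thus assume that any two parts together have more than $k$ vertices. We begin with a property of $H$ that does not depend on the partition.

\begin{claim}
\label{cl:conn}
If $A$ and $A'$ are disjoint nonempty vertex sets with no edge of $H$ between them, then $|A|+|A'|\le7m+s$. In particular, every set of more than $7m+s$ vertices induces a connected subgraph of $H$.
\end{claim}
\begin{proof}
Every vertex of $F$ has exactly $6m$ nonneighbors in $W$. So if $A$ or $A'$ misses $W$, then $|A|+|A'|\le6m+s$. Otherwise, each position of $A\cap W$ is at distance at least $5$ from each position of $A'\cap W$. Going once around $\Z_{15}$, we then pass at least two gaps of four or more positions used by neither of these sets. Hence $A\cup A'$ meets at most seven of the sets $W_i$.
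\end{proof}

Call a set $U\subseteq W$ \emph{large} if $|W\setminus U|\le3s$. The next claim shows that each gadget provides a rainbow triangle, however the partition treats its vertices.

\begin{claim}
\label{cl:winding}
Let $U$ be a large set meeting at least three parts, and let $C$ be a triangle of $F$ or the pentagon of a variable in $X$. Then $H[U\cup V(C)]$ contains a rainbow triangle.
\end{claim}
\begin{proof}
Suppose that $H':=H[U\cup V(C)]$ contains no rainbow triangle.

A step along an edge changes the position by a unique integer in $\{-6,\dots,6\}$, modulo $15$. Along a closed walk these integers add up to $15\omega$ for some integer $\omega$, the \emph{winding number} of the walk. A triangle of $F$ can be traversed through the positions $3,6,12$ or $3,9,12$, and then has winding number $1$. A pentagon passes through the positions $0,6,12,3,9$, and has winding number $2$.

We use integer matrices whose rows and columns are indexed by the parts. Let $E_{PQ}$ have a $1$ in entry $(P,Q)$ and zeros elsewhere. For vertices $u\in P$ and $v\in Q$, let $f(u,v):=E_{PQ}-E_{QP}$; this is zero if $P=Q$. If $u,v,w\in V(H')$ are pairwise equal or adjacent, then two of them lie in the same part, and so
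\begin{equation}
\label{eq:cocycle}
f(u,v)+f(v,w)=f(u,w).
\end{equation}
For a walk $\Gamma$, let $f(\Gamma)$ be the sum of $f$ over its steps.

Choose a vertex $v_i\in U\cap W_i$ for each position $i$, and extend the indices periodically to $\Z$. Define matrices $g(i)$ for $i\in\Z$ by $g(0)=0$ and $g(i+1)-g(i)=f(v_i,v_{i+1})$. With $\Phi:=g(15)$, we have $g(i+15)=g(i)+\Phi$ for all $i$. We assert that
\begin{equation}
\label{eq:winding}
f(\Gamma)=\omega\Phi\quad\text{for every closed walk $\Gamma$ in $H'$ with winding number $\omega$.}
\end{equation}
To see this, let $v\in V(H')$, and let $p$ be an integer congruent to its position. For $p-4\le i\le p+4$, the vertex $v_i$ is equal or adjacent to $v$. By~\eqref{eq:cocycle}, applied to $v_i,v_{i+1},v$, the matrix
\[
\lambda(v,p):=g(i)+f(v_i,v)
\]
is the same for all these $i$. Also, $\lambda(v,p+15)=\lambda(v,p)+\Phi$. Now consider a step from $v$ to $v'$ that changes the position by $\delta\in\{-6,\dots,6\}$. Some integer $i$ is within $4$ of both $p$ and $p+\delta$, so~\eqref{eq:cocycle} gives
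\[
\lambda(v',p+\delta)-\lambda(v,p)=f(v_i,v')-f(v_i,v)=f(v,v').
\]
Summing over the steps of $\Gamma$ proves~\eqref{eq:winding}.

Next we show that $\Phi\ne0$. For every part $P$, we have $|U\setminus P|\ge15m-3s-k>7m+s$ by~\eqref{eq:k}. Thus $H[U]$ and all the graphs $H[U\setminus P]$ are connected, by Claim~\ref{cl:conn}. Take an edge $uv$ of $H[U]$ with $u\in P$ and $v\in Q$ for distinct parts $P,Q$, and a vertex $w\in U\setminus(P\cup Q)$. Walk from $u$ to $v$ along this edge, then to $w$ within $U\setminus P$, and back to $u$ within $U\setminus Q$. Only the first step of this closed walk $\Gamma$ joins $P$ and $Q$. Hence $f(\Gamma)\ne0$, and $\Phi\ne0$ by~\eqref{eq:winding}.

Being the sum of $f$ along a closed walk, $\Phi$ is skew-symmetric with all row sums zero. Each nonzero row therefore has at least two nonzero entries, and by skew-symmetry there are at least three nonzero rows. So the absolute values of the entries of $\Phi$ add up to at least $6$. For $f(u,v)$ this sum is $2$ if the edge $uv$ is rainbow, and $0$ otherwise. By~\eqref{eq:winding}, a cycle of $H'$ with winding number $\omega$ has at least $3|\omega|$ rainbow edges. If $C$ is a triangle, then it is rainbow, contrary to our assumption. If $C$ is a pentagon, then it has at least six edges, which is absurd.
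\end{proof}

\begin{claim}
\label{cl:triangles}
There are $t$ disjoint rainbow triangles in $H$.
\end{claim}
\begin{proof}
Suppose first that some large set $U$ is contained in the union of two parts $P$ and $Q$. At least $n-2k=t$ vertices lie outside $P\cup Q$. Select $t$ of them, and extend each in turn to a rainbow triangle using two vertices of $U$, as follows. When a vertex $v$ is considered, at least $9m-5s$ of its neighbors in $U$ are still unused. This number exceeds both $k$ and $7m+s$. These neighbors thus meet both $P$ and $Q$, and induce a connected graph. So they span an edge between $P$ and $Q$, which forms a rainbow triangle with $v$.

Now suppose that every large set meets at least three parts. We apply Claim~\ref{cl:winding} repeatedly, always taking for $U$ the set of vertices of $W$ not used by the triangles found so far. There will be at most $\tau_0\le s$ applications, so $U$ remains large.

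First apply the claim to the pentagon of each $z\in X$. The resulting triangle does not contain both $z_0$ and $\bar z_0$, since these are nonadjacent. Let $\mu(z):=\text{True}$ if it avoids $\bar z_0$, and $\mu(z):=\text{False}$ otherwise. The vertices of $F$ used so far lie in $D_\mu$ or are of the form $w_z,a'_z,b'_z$, so none is in a triangle of $F-D_\mu$. Then apply the claim to each of $\nu(\mu)$ disjoint triangles of $F-D_\mu$. In total we obtain $|X|+\nu(\mu)\ge\tau\ge t$ disjoint rainbow triangles.
\end{proof}

Fix $t$ such triangles, and let $R$ be the set of the remaining vertices. With $h:=k-t$, we have $|R|=2h$. Moreover,
\begin{equation}
\label{eq:balance}
|P\cap R|\le h\quad\text{for every part $P$.}
\end{equation}
Indeed, if there are at most three parts, then each of the $t$ triangles meets $P$. If there are at least four, consider three parts other than $P$. Any two of them have more than $k$ vertices together, so the three have more than $3k/2$. Hence $|P|<n-3k/2=k/2+t\le h$.

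Let $J$ be the graph on $R$ formed by the rainbow edges of $H[R]$.

\begin{claim}
\label{cl:matching}
The graph $J$ has a perfect matching.
\end{claim}
\begin{proof}
Suppose not. Since $|R|$ is even, Tutte's theorem~\cite{Tutte47} gives a set $S\subseteq R$ such that $J-S$ has at least $|S|+2$ components. Let $T:=R\setminus S$, let $I$ be the set of isolated vertices of $J-S$, and let $c$ be the number of its other components, which we call nontrivial. Thus
\begin{equation}
\label{eq:tutte}
|I|+c\ge|S|+2.
\end{equation}

If $uu'$ is an edge of $J-S$ with $u\in W_i$, then every other vertex of $W_i\cap T$ is adjacent in $H$ to both $u$ and $u'$, and hence in $J$ to at least one of them. So each $W_i$ meets at most one nontrivial component. At most $s$ components miss $W$, and therefore $c\le s+15$.

Assume first that $I\ne\varnothing$, and let $P$ be a part meeting $I$. If $T\subseteq P$, then $|T|\le h\le|S|$ by~\eqref{eq:balance}, contradicting~\eqref{eq:tutte}. So $T\setminus P\ne\varnothing$. No edge of $H$ joins $I\cap P$ to $T\setminus P$, and Claim~\ref{cl:conn} together with~\eqref{eq:k} gives
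\[
|I\cap P|+|T\setminus P|\le7m+s\le h-s-15.
\]
We also have $|I\setminus P|+|T\cap P|\le h$. This follows from~\eqref{eq:balance} if $I\subseteq P$, and otherwise from Claim~\ref{cl:conn} applied to $I\setminus P$ and $T\cap P$. Adding the two inequalities yields $|I|+|T|\le2h-c$. As $|T|=2h-|S|$, this contradicts~\eqref{eq:tutte}.

Hence $I=\varnothing$. Then $|S|\le s+13$, so $|W\setminus T|\le3s+s+13\le17s$. In particular, $T$ meets every $W_i$. Let $u\in W_i\cap T$ and $u'\in W_{i+1}\cap T$. If they lie in different parts, they are adjacent in $J$. Otherwise, observe that they have at least $8m-17s-2>k$ common neighbors in $H[T]$, at the positions $i-3,\dots,i+4$. One of these lies outside their part, and is a common neighbor in $J$. It follows that $W\cap T$ lies in a single component of $J-S$. Finally, every vertex of $T\setminus W$ has at least $9m-17s>k$ neighbors in $W\cap T$, and so is adjacent in $J$ to one of them. Thus $J-S$ is connected, again contradicting~\eqref{eq:tutte}.
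\end{proof}

The $t$ triangles and the $h$ edges of a perfect matching of $J$ are the color classes of a strong coloring of $G$ with $k$ colors. The same conclusion holds after adding any number of isolated vertices to $G$: given a $k$-partition, color $G$ first, and then give the new vertices of each part distinct colors not yet used on that part. Together with the lower bound, this proves that $\sch(G)=k$.

\medskip
\noindent{\bf Conclusion.}
If $\varphi$ is a yes-instance, then $\tau=\tau_0$ by Lemma~\ref{lem:packing}, and $k=k_0$. If it is a no-instance, then $\tau\le\tau_0-\varepsilon q/B$, and $k\ge k_0+\varepsilon q/(2B)$. By~\eqref{eq:s}, we have $k_0\le n/2\le758s<27000q$. This proves~(ii), with $\eta:=\varepsilon/(54000B)$.

For~(i), note that $n=2k_0+\tau_0\le3k_0$, so we can add isolated vertices to $G$ until it has exactly $rk_0$ vertices. For a yes-instance, the resulting graph is strongly $k_0$-colorable by the upper bound. For a no-instance it is not, by Claim~\ref{cl:lower} with $k'=k_0$.
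\end{proof}

The condition $r\ge3$ cannot be weakened unless $\mathrm{P}=\mathrm{NP}$. For two parts, the problem reduces to Hall's theorem, as in~\cite{AM06}.

\begin{proposition}
Strong $k$-colorability of graphs on at most $2k$ vertices can be decided in polynomial time.
\end{proposition}
\begin{proof}
Let $G$ have $n$ vertices, where we may assume $k<n\le2k$. We show that $G$ fails to be strongly $k$-colorable exactly when it has disjoint nonempty vertex sets $A,A'$ that are completely joined in $G$ and satisfy $|A|+|A'|\ge k+1$.

If such sets exist, shrink them to nonempty sets of total size $k+1$ and put them in different parts. Then $k+1$ colors are needed. Conversely, suppose that a partition $(P,Q)$ of the enlarged vertex set has no strong $k$-coloring. Then the nonedges between $P$ and $Q$ contain no perfect matching. By Hall's theorem, some nonempty $A\subseteq P$ is completely joined to a set $A'\subseteq Q$ with $|A'|\ge k-|A|+1\ge1$. None of these vertices is isolated, so they all belong to $G$.

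Such sets exist if and only if the complement of $G$ can be disconnected by deleting at most $n-k-1$ vertices. This can be tested by computing its vertex connectivity.
\end{proof}

We end with two corollaries. The first is Theorem~\ref{thm:main}(i) for $r=3$, read in the complement graph. The second covers the variants from the introduction.

\begin{corollary}
Given a graph on $3k$ vertices, it is $\Pitwo$-complete to decide whether every partition of its vertices into three parts of size $k$ admits $k$ disjoint rainbow triangles.
\end{corollary}

\begin{corollary}
Theorem~\ref{thm:main}(ii) remains true when $\sch$ is replaced by $\sch^{1}$ or by $\sch^{\infty}$.
\end{corollary}
\begin{proof}
With the notation of the proof of Theorem~\ref{thm:main}, let $G^+$ be obtained from $G$ by adding $n$ isolated vertices. The upper bound shows that $\sch^{\infty}(G^+)\le k$. For $k'<k$ we have $3k'\le2n$, so the three sets of Claim~\ref{cl:lower} extend to disjoint subsets of $V(G^+)$ of size exactly $k'$. Split the remaining vertices into parts of size $k'$ and at most one smaller part. This partition has no strong $k'$-coloring. Hence $\sch^{1}(G^+)=\sch^{\infty}(G^+)=k$.
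\end{proof}

In our reduction $k$ grows with the formula, so it does not determine the complexity of the problem for a fixed number of colors.

\end{document}
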